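# Sharp Riemann–Roch theorems for Schottky curves of infinite genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zakharevich proved a Riemann–Roch theorem for bounded line bundles on a Schottky curve of infinite genus, assuming that the disks are "well separated" and that a Cauchy operator is compact. We determine exactly when Riemann–Roch holds for all bounded vector bundles. The answer is an explicit inequality in the centres and radii, and well-separatedness is not needed. For line bundles we show that compactness is not necessary, and we find the exact criterion under a regularity hypothesis.

## 1. Setting and results

### 1.1 Setting

Let $I$ be a countably infinite set with a fixed-point-free involution $i\mapsto i'$. The pairs $\{i,i'\}$ are *handles*, and $I_+$ contains one index from each handle. Let $D_i\subset\mathbb C$ be closed disks with centres $c_i$, radii $r_i$ and boundaries $\Gamma_i$. Put $\Gamma=\bigcup_I\Gamma_i$, $\Gamma_+=\bigcup_{I_+}\Gamma_i$ and $d_{ij}=|c_i-c_j|$.

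The curve is obtained by gluing the circles with maps $\varphi_i=\varphi_{i'}^{-1}\in SL_2(\mathbb C)$, where $\varphi_i$ sends the exterior of $D_i$ onto the interior of $D_{i'}$. Our only standing assumptions are:

- the concentric disks $\lambda D_i$ are pairwise disjoint for some $\lambda>1$;
- $\Gamma$ has finite spherical length.

Let $l_{ij}$ be the conformal distance: the region between $\Gamma_i$ and $\Gamma_j$ is equivalent to $1<|z|<e^{l_{ij}}$. Put $l_{ii}=0$.

Write $L^2(\Gamma_i,|dz|)=H_i^-\oplus H_i^+$. Functions in $H_i^+$ extend holomorphically into $D_i$. Functions in $H_i^-$ extend to the exterior and vanish at $\infty$. Put $H^\pm=\bigoplus H_i^\pm$. For finitely supported $u\in H^-$ define the *Cauchy operator*
$$(Ku)_i=\sum_{j\ne i}u_j|_{\Gamma_i}\in H_i^+ .$$
The *Hardy space* $\mathcal H\subset L^2(\Gamma)$ is the closure of $\{u+Ku\}$. Pull-back of half-forms, $U_if=(f\circ\varphi_i)\sqrt{\varphi_i'}$, is a unitary map $L^2(\Gamma_{i'})\to L^2(\Gamma_i)$ exchanging the $+$ and $-$ parts.

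A *bundle* of rank $n$ is a family $g=(g_i)_{i\in I_+}$ of $GL_n$-valued functions holomorphic near $\Gamma_i$. Let $\mathcal T(g_i)$ be the compression of multiplication by $g_i$ to $(H_i^-)^n$, and put
$$[g_i]=\max\big(\|g_i\|_\infty,\ \|g_i^{-1}\|_\infty,\ \|\mathcal T(g_i)^{-1}\|\big)\in[1,\infty].$$
The bundle is *bounded* if $[g_i]$ is bounded outside a finite set of indices. Then $\deg g=\sum_{I_+}\operatorname{wind}\det g_i$ is a finite sum. We say that **Riemann–Roch holds for $g$** if
$$J_g:\mathcal H^n\to L^2(\Gamma_+)^n,\qquad (J_gf)_i=U_if_{i'}-g_if_i,$$
is Fredholm of index $\deg g$.

This is the framework of [Z97]. There the kernel and cokernel of $\bar\partial$ on twisted half-forms are identified with those of this boundary problem (§§6.3, 7.5). For line bundles, our boundedness is boundedness of the "Riemann norm" of [Z97, §7.2].

### 1.2 Known results

Zakharevich works with *well separated* disks. The main requirement is that the matrix $(e^{-l_{ij}/2})$ be bounded on $\ell^2$. Well-separatedness implies our standing assumptions and the boundedness of $K$.

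**Theorem** ([Z97, §7.5]). *If the disks are well separated and $K$ is compact, then Riemann–Roch holds for every bounded line bundle.*

His geometric sufficient condition is compactness of the off-diagonal part of $(e^{-l_{ij}/2})$, for instance $\sum_{i\ne j}e^{-l_{ij}}<\infty$. In §7.7 he argues heuristically that compactness of $K$ is close to necessary, and leaves open the gap between bounded and compact $K$.

The sequel [Z02] allows more general curves, but treats functions rather than half-forms and refers to [Z97] for the latter. Schmidt [S] and Merkl [Mer] prove Riemann–Roch theorems for special classes of infinite-genus surfaces arising in integrable systems. All these results give sufficient conditions. I know of no earlier converse, and of no improvement of the half-form theorem in this generality.

### 1.3 New results

For finite $A\subset I$ put $r(A)=\sum_Ar_i$ and
$$\mathcal E(A)=\sum_{i\ne j\in A}\frac{r_ir_j^2}{d_{ij}^2}+\sum_{\{i,j,k\}\subset A}\frac{r_ir_jr_k}{R(c_i,c_j,c_k)^2}.$$
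The second sum is over three-element subsets, and $R$ is the circumradius (infinite for collinear points).

**Theorem 1.** *The following are equivalent.*

- *(a) Riemann–Roch holds for every bounded bundle of every rank.*
- *(b) $J_g$ is Fredholm for every bounded bundle of rank $2$ with $\det g=1$.*
- *(c) $K$ extends to a compact operator.*
- *(d) For every $\varepsilon>0$ there is a finite $F\subset I$ such that $\mathcal E(A)\le\varepsilon\, r(A)$ for all finite $A\subset I\setminus F$.*

*If the centres are collinear, these conditions hold if and only if $\sum_{j\ne i}e^{-l_{ij}}\to0$ as $i\to\infty$.*

The implication (c)⇒(a) is essentially Zakharevich's argument. The converse and the criterion (d) are new.

For line bundles the answer is different. A *chain* with $n$ steps is a sequence $(i_0,\dots,i_n)$ with $i_{k-1}\ne i_k'$. Its $k$-th step has length $l_{i_{k-1}i_k'}$, and its *length* is the sum of the step lengths. For $i\ne j$ put
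$$\delta_k(i,j)=\frac{r_kd_{ij}}{d_{ki}d_{kj}},\qquad N_{ij}=\sum_{k\ne i,j}\delta_k(i,j).$$

**Theorem 2.** *Assume:*

- *(R1) $\max_{\Gamma_i}|\varphi_i'|/\min_{\Gamma_i}|\varphi_i'|$ is bounded, as it is for the plumbings $(z-c_i)(\varphi_i(z)-c_{i'})=\mathrm{const}$;*
- *(R2) $(e^{-sl_{ij}})$ is bounded on $\ell^2$ for some $0<s<1/2$.*

*Then Riemann–Roch holds for every bounded line bundle if and only if both of the following hold:*

- *(Z1) for every $M$ there are $n\ge1$ and a finite $F$ such that every $n$-step chain in $I\setminus F$ has length at least $Mn$;*
- *(Z2) for every $\varepsilon>0$, $\ \sup_{i\ne j}(N_{ij}-\varepsilon l_{ij})<\infty$.*

Section 7 shows that each theorem gives Riemann–Roch on curves not covered by [Z97]. It also shows that Theorem 2 becomes false at $s=1/2$. I do not determine the line-bundle criterion at that endpoint. Nor do I treat the weaker, non-Fredholm statement that [Z97] proves for certain unbounded bundles.

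## 2. Preliminaries

We write $P^\pm$ for the projections onto $H^\pm$, $f^\pm=P^\pm f$, and $P_A$ for restriction to the circles indexed by $A$. We put $K_A=P_AKP_A$. From now on $F$ denotes a finite union of handles. The notation $X\equiv Y$ means that $X-Y$ is compact. *Rescaling* identifies $L^2(\Gamma_i)$ unitarily with $L^2$ of the unit circle through $z=c_i+r_i\zeta$.

Since $\cosh l_{ij}=(d_{ij}^2-r_i^2-r_j^2)/2r_ir_j$, for $i\ne j$ we have
$$e^{-l_{ij}}\asymp r_ir_j/d_{ij}^2,\qquad |z-w|\asymp d_{ij}\quad(z\in D_i,\ w\in D_j).\tag{1}$$
The blocks of $KP^-$ have kernel $dw/2\pi\mathrm i(z-w)$, so $\|K_{ij}\|\lesssim e^{-l_{ij}/2}$. For the unit vector $e_j=\sqrt{r_j/2\pi}\,(z-c_j)^{-1}\in H_j^-$ we have $\|K_{ij}e_j\|\asymp e^{-l_{ij}/2}$.

Let $B(f,h)=\int_\Gamma fh\,dz$, and let $X^t$ denote the transpose for $B$. The antiunitary involution $\mathsf cf=\overline{f\,dz/|dz|}$ satisfies $B(f,h)=\langle f,\mathsf ch\rangle$, exchanges $H^\pm$, and gives $X^t=\mathsf cX^*\mathsf c$. Each $U_i$ changes the sign of $B$, because $\varphi_i$ reverses the orientation of the circles.

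**Lemma 3.**

1. *$B$ vanishes on $\mathcal H\times\mathcal H$.*
2. *$KP_j$ and $P_jK$ extend to trace class operators.*
3. *If $m$ is holomorphic outside finitely many $D_i$, including at $\infty$, and continuous up to their boundaries, then $m\mathcal H\subset\mathcal H$.*
4. *For $f\in\mathcal H$ and $n\ge0$, the $n$-th Fourier coefficient of the rescaled $f_i$ is $O(\lambda^{-n/2}\|f\|)$, uniformly in $i$.*

*Proof.* It suffices to consider finite sums $f=\sum u_j$. A product of two such sums is $O(z^{-2})$ at infinity. Cauchy's theorem gives 1, and hence $K^t=-K$.

On the orthonormal basis $e_j\,(r_j/(z-c_j))^n$ of $H_j^-$, the images under $K$ have norms at most $\lambda^{-n}\|Ke_j\|$. This and transposition give 2.

Cauchy's formula writes $mf$ as a finite sum, giving 3. Cauchy's formula for $f^2$ gives $|f|^2\lesssim\|f\|^2/r_i$ on $|z-c_i|=\sqrt\lambda\, r_i$, which gives 4. ∎

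We also regard $J_g$ as an operator on all of $L^2(\Gamma)^n$, with kernel $V_g$. The restriction $J_g|_{H^-}$ is a direct sum over handles. Each summand is triangular, with diagonal entries $U_i$ and $-\mathcal T(g_i)$. Since $\operatorname{ind}\mathcal T(g_i)=\operatorname{wind}\det g_i$,
$$J_g|_{H^-}\text{ is Fredholm of index }\deg g\text{ for bounded }g.\tag{2}$$

If $[g]:=\sup_i[g_i]<\infty$, this restriction is invertible. Then $V_g$ is the graph of a handle-diagonal operator $\Pi_g:H^+\to H^-$, and
$$J_gf=J_g|_{H^-}(f^--\Pi_gf^+).\tag{3}$$
The norms of $\Pi_g$ and $(J_g|_{H^-})^{\pm1}$ are bounded in terms of $[g]$.

We use three elementary facts about a line bundle $\psi$.

- If the $\psi_i$ are constants, then $\Pi_\psi=\tau U$. Here $(Uf)_i=U_if_{i'}$, and $\tau_{i'}=\tau_i^{-1}=\psi_i$ for $i\in I_+$.
- If $\psi_i=e^\phi$ with $\|\phi^\pm\|_\infty\le M$, then $[\psi_i]\le e^{2M}$.
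- For a nonvanishing function $\mu$ on $\Gamma$ put $(\partial\mu)_i=(\mu\circ\varphi_i)/\mu$. Then
$$J_{\psi\,\partial\mu}(\mu f)=(\mu\circ\varphi)\,J_\psi f.\tag{4}$$

Finally, the graphs of bounded operators $K:H^-\to H^+$ and $\Pi:H^+\to H^-$ are complementary exactly when $G=(1-\Pi K)^{-1}$ exists. The projection onto the first along the second is then
$$W=\begin{pmatrix}G&-G\Pi\\ KG&-KG\Pi\end{pmatrix}\quad\text{on }H^-\oplus H^+.\tag{5}$$

## 3. Theorem 1: equivalence of (a), (b) and (c)

If $K$ is compact, then $u\mapsto J_g(u+Ku)$ is a compact perturbation of the operator in (2). So (c)⇒(a), and (a)⇒(b) is trivial. For (b)⇒(c) we need a lemma. Its first part is a case of the Johnson–Parrott theorem [JP], and its second part uses Takagi's factorization.

**Lemma 4.** *Let $X$ be a bounded operator on $L^2(\Gamma)$ or $L^2(\Gamma_+)$.*

1. *If $[X,P_A]$ is compact for every set $A$, then $X\equiv\bigoplus_iP_iXP_i$.*
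2. *Suppose that $X=X^t$, that every $XP_i$ is compact, and that $1+bX$ is Fredholm for every bounded function $b$ which is a trigonometric polynomial on each circle. Then $X$ is compact.*

*Proof.* In part 1, subtract the diagonal from $X$. In both parts all $XP_i$ and $P_iX$ are then compact. If $X$ is not compact, there are therefore $\delta>0$ and disjoint finite sets $E_n$ such that $X_n=P_{E_n}XP_{E_n}$ has norm $\sigma_n\ge\delta$.

1. The operator $X_n$ is four times the average of $P_AXP_{E_n\setminus A}$ over $A\subset E_n$. Choose $A_n$ for which this term has norm at least $\delta/4$. For $A=\bigcup A_n$, the operator $P_AX(1-P_A)$ is not compact, a contradiction.

2. Passing to a subsequence, assume $\|P_{E_m}XP_{E_n}\|\le2^{-\max(m,n)}$ for $m\ne n$. The antilinear operator $\mathsf cX_n$ is compact, and self-adjoint for the real inner product. So it has a unit eigenvector $x_n$ with eigenvalue $\pm\sigma_n$. Multiplying by $\mathrm i$ if necessary, we get $X_nx_n=\sigma_n\mathsf cx_n$.

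 Since $|\mathsf cx_n|=|x_n|$ pointwise, the function $-x_n/(\sigma_n\mathsf cx_n)$, set to zero where $x_n=0$, is bounded by $1/\delta$. On the circles of $E_n$ let $b$ be a Fejér mean of it such that $\|x_n+bX_nx_n\|<1/n$. Put $b=0$ elsewhere. Then $(1+bX)x_n\to0$ with $x_n$ orthonormal, a contradiction. ∎

Assume (b). Then the scalar operator $J=J_1$ is Fredholm on $\mathcal H$. Let $p$ be the orthogonal projection onto $\mathcal H$. Choose $R:L^2(\Gamma_+)\to\mathcal H$ with $JR\equiv1$ and $RJp\equiv p$.

**Step 1: $p+p^t\equiv1$ and $[p,P_i]\equiv0$.** The $B$-annihilator $\mathcal H^\circ$ of $\mathcal H$ contains $\mathcal H$, and its orthogonal projection is $1-p^t$. The space $\mathcal H+V_1$ has finite codimension. It is annihilated by $\mathcal H^\circ\cap V_1$, because $B$ vanishes on $V_1\times V_1$. So $\mathcal H^\circ\cap V_1$ is finite-dimensional, and hence so is $\mathcal H^\circ/\mathcal H$. This is the first claim.

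For $f\in\mathcal H$, the vector $P_if$ differs from $(1+K)P_if^-\in\mathcal H$ by $P_if^+-KP_if^-$. This depends compactly on $f$ by Lemma 3. So $(1-p)P_ip\equiv0$, which with its adjoint gives the second claim.

Since $JP_F=P_FJ$, it follows that $P_FR\equiv RJP_FR\equiv RP_F$.

**Step 2: $[p,P_A]\equiv0$ for every $A\subset I$.** The operator $Y_A=R^tP_AR$ is symmetric. Since $p^tp=0$, Step 1 gives $Y_AP_F\equiv R^tP_{A\cap F}R\equiv0$.

Put $S_+=P_{I_+}R$ and $S_-=P_{I_+}UR\equiv S_++1$. For $A\subset I_+$, with indicator function $a$, we have
$$Y_A=S_+^taS_+,\qquad Y_{A'}=-S_-^taS_-.$$
Thus $0=R^tR=S_+^tS_+-S_-^tS_-$, which gives $S_-\equiv-S_+^t$.

For $b$ as in Lemma 4 consider
$$g=\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}1&0\\a&1\end{pmatrix}.$$
Since $a$ is constant on each circle, $\mathcal T(g_i)$ is a product of two unipotent triangular operators. So $g$ is bounded. Multiply $J_g$ on the left by the inverse of the first factor, and on the right by $R\oplus R$. By (b),
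$$\begin{pmatrix}1&-bS_-\\-aS_+&1\end{pmatrix}$$
is Fredholm. Hence so is $1-bS_-aS_+\equiv1+bY_A$, and $Y_A$ is compact by Lemma 4.

Taking the two factors of $g$ in the other order shows that $1-bS_+aS_-\equiv1-bY_{A'}$ is Fredholm. So $Y_{A'}$ is compact too. By additivity, $Y_A$ is compact for every $A\subset I$. Therefore
$$(1-p)P_Ap\equiv p^tP_Ap\equiv(Jp)^tY_A(Jp)\equiv0 .$$

**Step 3: $P^+p$ is compact.** By Lemma 4, $p\equiv\bigoplus p_i$, where $p_i=P_ipP_i$. Rescale each $p_i$ to the unit circle. As $i\to\infty$, in operator norm,
$$p_i^2-p_i\to0,\qquad p_i+\mathsf cp_i\mathsf c\to1,\qquad(1-p_i)\zeta^{-1}p_i\to0.$$
The last limit holds because $r_i/(z-c_i)$ is a contractive multiplier of $\mathcal H$.

Consequently $p_i-P^-=P^+p_i-\mathsf cP^+p_i\mathsf c+o(1)$. Let $\pi_N$ project onto the frequencies $|n|>N$. By Lemma 3(4),
$$\|\pi_N(p_i-P^-)\|\le C\lambda^{-N/2}+o(1).$$
By self-adjointness the same bound holds with $\pi_N$ on the right. Hence every subsequence of $(p_i)$ has a norm-convergent subsequence.

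Any limit is an orthogonal projection whose range $\mathcal Q$ is invariant under $\zeta^{-1}$ and equals its own $B$-annihilator. By the Beurling–Wiener theorem [H], a closed $\zeta^{-1}$-invariant subspace is either $1_SL^2$ or $\sigma H^-$ with $|\sigma|=1$. The annihilators of these are $1_{S^c}L^2$ and $\bar\sigma H^-$. So $\mathcal Q=\sigma H^-$ with $\sigma^2$ constant.

Since $\sigma/\zeta\in\mathcal Q$, Lemma 3(4) shows that $\sigma$ is the boundary value of a Hardy-class function on an annulus $1<|\zeta|<1+\epsilon$. Its square is constant, so $\sigma$ is constant.

Thus $p_i\to P^-$. The compact operators $P^+p_i$ therefore tend to zero in norm, so $P^+p$ is compact.

**Step 4.** By Step 3, $P^-:\mathcal H\to H^-$ has closed range. The range is dense by the definition of $\mathcal H$. The map is injective, since $f\in\mathcal H\cap H^+$ satisfies $B(f,h^-)=B(f,h)=0$ for all $h\in\mathcal H$. Hence $K=P^+(P^-|_{\mathcal H})^{-1}$ is compact. ∎

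## 4. Theorem 1: equivalence of (c) and (d)

We use Melnikov's identity [Mel]:
$$R(z_1,z_2,z_3)^{-2}=\sum_{\pi\in S_3}\Big[(z_{\pi1}-z_{\pi2})\overline{(z_{\pi1}-z_{\pi3})}\Big]^{-1}.$$
We also use the following $T(1)$ theorem of Tolsa and Nazarov–Treil–Volberg ([T99], [NTV]; see [T14, Chapters 2–3]).

> Let $\sigma$ be a compactly supported measure on $\mathbb C$ giving mass at most $C_1t$ to every disk of radius $t$. Suppose $\iiint_{S^3}R^{-2}\,d\sigma^3\le C_1\sigma(S)$ for all Borel sets $S$. Then the truncated Cauchy transforms are bounded on $L^q(\sigma)$, $1<q<\infty$, with a bound depending only on $C_1$ and $q$.

Related ideas appear in Puliatti's compactness criterion for Cauchy transforms of non-atomic measures [P], and in the comparison of measures on separated disks in [ERV].

For finite $E\subset I$ let $\nu=\sum_Er_i\delta_{c_i}$ and
$$\mathcal Cx(i)=\sum_{j\ne i}\frac{r_jx_j}{c_i-c_j}.$$
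This operator is antisymmetric for the pairing $(x,y)=\sum r_ix_iy_i$. Melnikov's identity gives
$$\mathcal E(A)=\sum_{i\in A}r_i|\mathcal C1_A(i)|^2 .$$
Apply $K_A$ to $u_j=r_j/(z-c_j)$ and use the mean value property. This gives $\mathcal E(A)\le\|K_A\|^2r(A)$, so (c)⇒(d). By Lemma 3(2), the converse follows from the next proposition.

**Proposition 5.** *If $0<\eta\le1$ and $\mathcal E(A)\le\eta^2r(A)$ for all $A\subset E$, then $\|K_E\|\le C_\lambda\eta^{1/4}$.*

*Proof.* **Density.** Suppose the centres indexed by $A\subset E$ lie within distance $t$ of a point $z_0$. By symmetrization and Cauchy–Schwarz,
$$\tfrac12\sum_{i\ne j\in A}r_ir_j=\sum_{i\in A}r_i(c_i-z_0)\,\mathcal C1_A(i)\le t\eta\,r(A).$$
Hence
$$r(A)-\max_Ar_i\le2\eta t.\tag{6}$$

**Reduction to $\mathcal C$.** Put $\mathcal Px(i)=r_i\sum_{j\ne i}r_jx_j/d_{ij}^2$ and $s_i(t)=\sum_{0<d_{ij}\le t}r_j$. Then $s_i(t)=0$ for $t<r_i$. By (6), $r_i+s_i(t)\le3t$ for $t\ge r_i$, and $s_i(t)\le2\eta t$ when $2\eta t<r_i$. Therefore
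$$\mathcal P1(i)=2r_i\int_{r_i}^\infty s_i(t)\,t^{-3}\,dt\le16\eta,\qquad|\mathcal Px|\le6M_\nu x.$$
Here $M_\nu$ is the centred maximal operator, which is bounded on $L^{3/2}(\nu)$ by an absolute constant. Interpolation gives $\|\mathcal P\|_{L^2(\nu)}\lesssim\eta^{1/4}$.

For $z\in D_i$ and $w\in D_j$,
$$\Big|\frac1{z-w}-\frac1{c_i-c_j}\Big|\lesssim\frac{r_i+r_j}{d_{ij}^2}.$$
Consider any measure carried by the disks and giving $D_i$ mass $r_i$. Replacing the off-diagonal Cauchy kernel by $1/(c_i-c_j)$ then changes the operator by $O(\eta^{1/4})$ in $L^2$ norm. Normalized arclength gives
$$\|K_E\|\le\|\mathcal C\|_{L^2(\nu)}+C\eta^{1/4}.$$

**$L^q$ bounds.** Let $\sigma$ have area density $1/\pi r_i$ on $D_i$, for $i\in E$. A disk of radius $t$ has mass at most $6t$: use (6) for the $D_i$ with $r_i\le t$, and the density bound for the others.

Let $S$ be a Borel set and $a_i=\sigma(S\cap D_i)$. Choose a random set $A$ containing each $i$ independently with probability $a_i/r_i$. Melnikov's identity gives
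$$\sum_ia_i\Big|\sum_{j\ne i}\frac{a_j}{c_i-c_j}\Big|^2\le\mathbb E\,\mathcal E(A)\le\eta^2\sigma(S).$$
The diagonal blocks of the Cauchy transform $\mathcal C_\sigma$ have norm at most $2$ by Schur's test. With the preceding reduction we get
$$\iiint_{S^3}R^{-2}d\sigma^3=6\int_S|\mathcal C_\sigma1_S|^2d\sigma\lesssim\sigma(S).$$
So the $T(1)$ theorem applies. By the mean value property and antisymmetry, $\mathcal C$ is the compression of $\mathcal C_\sigma$ to functions constant on each disk. Thus $\|\mathcal C\|_{L^q(\nu)}\lesssim1$ for $q=4$ and $q=4/3$.

**Smallness.** For disjoint $A_1,A_2\subset A$, antisymmetry gives
$$|(\mathcal C1_{A_1},1_{A_2})|=|(\mathcal C1_{A_1\cup A_2},1_{A_2})|\le\eta\,r(A).$$
Splitting sets into disjoint pieces and using convexity, we get $|(\mathcal Cx,y)|\lesssim\eta\,r(A)$ whenever $|x|,|y|\le1_A$.

Now let $x,y$ be unit vectors in $L^2(\nu)$. Let $x^k$ be the part of $x$ where $2^k\le|x|<2^{k+1}$, and define $y^l$ likewise. The last bound and the two $L^q$ bounds give
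$$|(\mathcal Cx^k,y^l)|\lesssim\min\big(\eta2^{|k-l|},\,2^{-|k-l|/2}\big)\big(\|x^k\|_2^2+\|y^l\|_2^2\big).$$
Summing gives $\|\mathcal C\|_{L^2(\nu)}\lesssim\eta^{1/3}$. ∎

Finally, (c) implies $\sum_{j\ne i}e^{-l_{ij}}\asymp\|Ke_i\|^2\to0$. For collinear centres, $\mathcal E(A)\lesssim r(A)\max_{i\in A}\sum_{j\ne i}e^{-l_{ij}}$, so this condition implies (d). Theorem 1 is proved.

## 5. Theorem 2: sufficiency

In §§5–6 assume (R1) and (R2). Let $C_0$ be the norm of $(e^{-sl_{ij}})$, and put $\kappa=(\frac12-s)/2$. Then $K$ is bounded and
$$\sum_je^{-2sl_{ij}}\le C_0^2\quad\text{for all }i.\tag{7}$$

Let $M,n,F$ be as in (Z1). Let $X$ be a block matrix on $I\setminus F$ with $X_{ii'}=0$ and $\|X_{ij}\|\le C_1e^{-(s+\kappa)l_{i'j}}$. Expanding $X^n$ over chains gives
$$\|X\|\le C_0C_1,\qquad\|X^n\|\le(C_0C_1e^{-\kappa M})^n.\tag{8}$$

Assume (Z1) and (Z2), and let $\psi$ be a bounded line bundle. Choose $F$ outside which $[\psi_i]$ is bounded, and write $\Pi=\Pi_\psi$ there. We shall enlarge $F$ so that
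$$\sup_E\|(1-\Pi K_E)^{-1}\|<\infty,\tag{9}$$
where $E$ runs over the finite unions of handles in $I\setminus F$.

This suffices. Taking strong limits, $1-\Pi K_{I\setminus F}$ and its adjoint are bounded below, so it is invertible. Since $K\equiv K_{I\setminus F}$, Riemann–Roch then follows from (2) and (3).

For the rest of this section only the circles in $E$ are present. All constants are independent of $E$.

**Step 1: factorization.** On a rescaled circle write $\psi_i=\psi_+\psi_-$, with $\psi_\pm$ holomorphic and nonvanishing inside and outside respectively, and $\psi_-(\infty)=1$. The number $|\psi_+(0)|$ is the geometric mean of $|\psi_i|$, and
$$\mathcal T(\psi_i)(\zeta^{-1}\psi_-^{-1})=\psi_+(0)\,\zeta^{-1}.$$
So $\|\psi_-^{-1}\|_2\lesssim1$. The adjoint $\mathcal T(\bar\psi_i)$ gives $\|\psi_+^{-1}\|_2\lesssim1$ in the same way. Multiplying by $\psi_i$ gives $\|\psi_\pm\|_2\lesssim1$.

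By (R1), the rescaled points $\varphi_i^{-1}(\infty)$ stay in a compact subset of the unit disk. Thus
$$\psi_i=\gamma_i\exp(\phi_{i'}\circ\varphi_i-\phi_i),\qquad\gamma_i\text{ constant},\quad|\gamma_i|\asymp1.$$
Here each $\phi_j$ is holomorphic outside $D_j$ and vanishes at $\infty$, and $e^{\pm\phi_j}$ have bounded mean square on $\Gamma_j$. In particular $|\operatorname{Re}\phi_j|\lesssim1$ outside $\sqrt\lambda D_j$.

Let $h$ be holomorphic outside $D_j$, with $h(\infty)=0$ and $|\operatorname{Re}h|\le1$ outside $\sqrt\lambda D_j$. Interior estimates in the variable $r_j/(z-c_j)$ give, outside $\lambda D_j$,
$$|h(z)|\lesssim1,\qquad|h(z)-h(\tilde z)|\lesssim\frac{r_j|z-\tilde z|}{|z-c_j||\tilde z-c_j|}.\tag{10}$$
So the oscillation of $h$ on any other disk $D_i$ is $O(e^{-l_{ij}})$.

**Step 2: reduction to constants** (compare [Z97, §9.1]). We solve
$$\Phi_i=\phi_i+\sum_{j\ne i'}\big(\Phi_j\circ\varphi_i-\Phi_j(\varphi_i(\infty))\big),\qquad i\in E,$$
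by iteration. By (10), a chain with $N\ge1$ steps and length $\ell$ contributes at most $C^{N+1}e^{-\ell}$ in the sup norm outside $D_i$. By (7) and (Z1), all $N$-step chains ending at $i$ contribute at most
$$C^{N+1}C_0^{2N}e^{-(1-2s)M(N-n)}.$$
Take $M$ large and enlarge $F$ accordingly. The series then converges uniformly, and $\|\Phi_i-\phi_i\|_\infty\lesssim1$.

Put $m=\exp\sum_j\Phi_j$. The equations for $i$ and $i'$ show that $\psi_i/(\partial m)_i$ is constant. Define
$$w_i=\exp\sum_{j\ne i}\Phi_j(c_i),\qquad\mu=m/w_i\ \text{ on }\Gamma_i.$$
By (10) and (7), $\mu=e^{\phi_i+O(1)}$ on $\Gamma_i$. Hence $\mu^{\pm1}$ have bounded mean square on each circle, and $\psi=\tilde\gamma\,\partial\mu$ with constants $|\tilde\gamma_i|\asymp1$. Also (10) gives
$$\big|\log|w_i/w_j|\big|\lesssim1+N_{ij}.$$

**Step 3: the estimate.** Let $\mathcal H_E$ be the graph of $K_E$. Then $w\mathcal H_E$ is the graph of $wK_Ew^{-1}$. By (Z2), the blocks of this operator are $O(e^{-(s+\kappa)l_{ij}})$.

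Apply (8) to $X=\Pi_{\tilde\gamma}\,wK_Ew^{-1}$, enlarging $F$ once more so that $\|X^n\|\le\frac12$. By (5), the projection $W'$ onto $w\mathcal H_E$ along $V_{\tilde\gamma}$ exists and has bounded norm.

We have $\mathcal H_E=m\mathcal H_E=\mu\,w\mathcal H_E$ and $V_\psi=\mu V_{\tilde\gamma}$. So these two spaces are complementary, with projection $W=\mu W'\mu^{-1}$. By (5), the inverse $G=(1-\Pi K_E)^{-1}$ satisfies
$$G=1+\Pi K_E+\Pi K_EG\Pi K_E=1+\Pi K_E-\Pi\,(K_EP^-\mu)\,W'\,(\mu^{-1}K_E).$$
By (1) and the mean-square bounds on $\mu^{\pm1}$, the blocks of $K_EP^-\mu$ and $\mu^{-1}K_E$ have Hilbert–Schmidt norm $O(e^{-l_{ij}/2})$. Both operators therefore have bounded norm, which proves (9). ∎

## 6. Theorem 2: necessity

Assume that Riemann–Roch holds for all bounded line bundles. Put $T=UK$, so that $T_{ij}=U_iK_{i'j}$. Let $T_L$ keep only the blocks with $l_{i'j}\le L$. By (R2), $\|T-T_L\|\to0$ as $L\to\infty$. By (7), each index has boundedly many others within conformal distance $L$.

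A bounded sequence $f_n$ *escapes* if $P_Ff_n\to0$ for every finite $F$. If $u_n\in H^-$ escapes, then so does $u_n+Ku_n$, by Lemma 3(2).

**Lemma 6.** *For every $M$ there is $C_M$ such that, whenever $[\psi^n]\le M$ and $f_n\in\mathcal H$ escapes,*
$$\limsup\|f_n\|\le C_M\limsup\|J_{\psi^n}f_n\|.$$

*Proof.* Otherwise a diagonal choice gives escaping unit vectors with $J_{\psi^n}f_n\to0$. Along a subsequence, $f_n-P_{E_n}f_n\to0$ for disjoint finite unions of handles $E_n$. Let $\psi=\psi^n$ on $E_n$ and $\psi=1$ elsewhere. Then $\psi$ is bounded, $f_n\to0$ weakly, and $J_\psi f_n\to0$. So $J_\psi$ is not Fredholm. ∎

### 6.1 There are no short loops at infinity

A *loop* is a chain with $q\ge1$ steps and $i_q=i_0$ whose terms $i_1,\dots,i_q$ lie in distinct handles. The next proof imitates the classical argument that quasi-periodicity forces a theta function to vanish.

**Lemma 7.** *For given $q$ and $L$, only finitely many loops have $q$ steps, each of length at most $L$.*

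*Proof.* The operator $1-UK$ is Fredholm of index $0$, and $K$ is injective on its kernel. Choose a finite-rank $Z:H^+\to H^-$ whose range is a complement to the range of $1-UK$, and which maps $K\ker(1-UK)$ bijectively onto that complement. Then $1-(U+Z)K$ is invertible. After a small perturbation, $Z=P_{F_0}ZP_{F_0}$ for a finite union of handles $F_0$. Let $V^*$ be the graph of $\Pi^*=U+Z$.

Suppose there are infinitely many loops. Then some sequence of them leaves every finite set. For each loop in the sequence put
$$m(z)=\mathrm{const}\cdot\prod_{k=1}^q\frac{z-c_{i_{k-1}}}{z-c_{i_k'}},$$
normalized to equal $1$ at a fixed point $z_0\in\Gamma$.

Each factor has the form $(z-c_i)/(z-c_j)$ with $r_i\asymp r_j\asymp d_{ij}$. So $m^{\pm1}$ are uniformly bounded outside $\bigcup\lambda^{-1}D_i$. After normalization, such a factor differs from $1$ by
$$\frac{(c_i-c_j)(z-z_0)}{(z-c_j)(z_0-c_i)}.$$
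By (1) and (7), it follows that $m\to1$ uniformly on each fixed circle along the sequence.

The winding number of $m$ is $1$ on $\Gamma_{i_k}$, $-1$ on $\Gamma_{i_k'}$, and $0$ on the other circles. Since $\varphi_i$ reverses orientation, every $(\partial m)_i$ has winding number zero. By (R1), the functions $(\partial m)_i^{\pm1}$ are holomorphic and uniformly bounded on concentric annuli of fixed modulus about $\Gamma_i$. Thus $\partial m=e^\phi$, with $\phi_i^\pm$ uniformly bounded and tending to $0$ on each fixed circle.

For $0\le\theta\le1$ define a subspace $V^\theta$ to be $m^\theta V^*$ on $F_0$, where $m$ is close to $1$, and $V_{e^{\theta\phi}}$ off $F_0$. Then $V^0=V^*$ and $V^1=mV^*$. Put $Q=P_{i_0}$, and for $|t|=1$ put
$$V^{\theta,t}=(1+(t-1)Q)V^\theta .$$
Far enough along the sequence, $V^{\theta,t}$ is the graph of an operator $\Pi_{\theta,t}$, norm-continuous in $(\theta,t)$. On each fixed finite set of circles these operators converge to $\Pi^*$, uniformly in $(\theta,t)$.

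We claim that some $1-\Pi_{\theta,t}K$ is not invertible. Suppose all the inverses $G=G_{\theta,t}$ exist. By Lemma 3(2),
$$\Delta_\theta(t)=\det\big((1-\Pi_{\theta,t}K)G_{\theta,1}\big)$$
is defined, continuous and nonzero. Its winding number in $t$ is therefore independent of $\theta$. Since $t\,d\Pi/dt=[Q,\Pi]$,
$$-t\frac{d}{dt}\log\Delta_\theta=\operatorname{Tr}([Q,\Pi]KG)=\operatorname{Tr}Q(G-1)-\operatorname{Tr}QKG\Pi.\tag{11}$$
By (5), this is the sum of the traces of the diagonal blocks of $Q(W_{\theta,t}-P^-)Q$.

For $\theta=0$ we have $Q\Pi Q=0$. So the off-diagonal blocks $QKGQ$ and $-QG\Pi Q=-Q\Pi KG\Pi Q$ are trace class too. Moreover $W_{1,t}=mW_{0,t}m^{-1}$, because $m\mathcal H=\mathcal H$. Hence
$$Q(W_{1,t}-P^-)Q=m\,Q(W_{0,t}-P^-)Q\,m^{-1}+(mP^-m^{-1}-P^-)Q.$$
The last term has finite rank, and its trace is $\frac1{2\pi\mathrm i}\oint_{\Gamma_{i_0}}dm/m=1$. By (11), the winding numbers of $\Delta_0$ and $\Delta_1$ differ by one. This contradiction proves the claim.

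Off $F_0$, each $V^{\theta,t}$ is the space of a line bundle $\psi$ with uniformly bounded $[\psi]$. So $1-\Pi_{\theta,t}K$ is Fredholm of index $0$. The $n$-th loop therefore yields a unit vector $u_n=\Pi^nKu_n$.

Pass to a weakly convergent subsequence with limit $u$. For $F\supset F_0$, compactness of $P_FK$ gives $P_Fu_n\to P_F\Pi^*Ku$ in norm. Thus $u=\Pi^*Ku$, so $u=0$ and $u_n$ escapes. Extend the corresponding bundles $\psi^n$ by $1$ on $F_0$. Then $J_{\psi^n}(u_n+Ku_n)$ is supported on $F_0$ and tends to zero. This contradicts Lemma 6. ∎

**Corollary 8.** *Given $N$ and $L$, the following holds for all but finitely many $a\in I$. Distinct chains starting at $a$, with at most $N$ steps each of length at most $L$, end in distinct handles.*

*Proof.* These chains involve boundedly many handles. On the indices of those handles take the equivalence relation generated by $l_{ij}\le L$. By (1), conformal distances within a class are bounded independently of $a$.

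Form the multigraph whose vertices are the classes and whose edges are the handles. A cycle in it gives a loop with boundedly many steps of bounded length. By Lemma 7, the graph is a forest for all but finitely many $a$. Our chains are non-backtracking paths with a common first directed edge, and in a forest such a path is determined by its last edge. ∎

### 6.2 Necessity of (Z1)

Suppose (Z1) fails for some $M$. For each $n$ take a chain with $2n$ steps and length less than $2Mn$, so that these chains leave every finite set. Some term $a_n$, at a position at most $n$, has the following property: for every $k\le n$, the next $k$ steps have total length at most $2Mk$. Otherwise, concatenating violating segments would give length greater than $2Mn$. (This is Pliss's argument.)

Apply the blocks of $T$ along a chain to $e_a$. Every resulting vector has the form $\gamma/(z-z_1)$, with $z_1$ in the current disk. By (1) and (R1), its modulus on the current circle is constant up to a fixed factor. So a step of length $l$ multiplies its norm by at least $ce^{-l/2}$.

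Pass to a subsequence along which all the limits $\sigma_k=\lim_n\|T^ke_{a_n}\|^2$ exist. By Corollary 8, different chains contribute orthogonally to $T_L^ke_{a_n}$ for large $n$. Letting $L\to\infty$, we obtain $c_1^k\le\sigma_k\le c_2^k$ with $c_1>0$. So $\sum\sigma_kx^k$ has a radius of convergence $x_0\in(0,\infty)$.

Fix $x\in[x_0/2,x_0)$, integers $0\le j<N$, and $L$. Put $v_k=T_L^ke_{a_n}$. For large $n$, Corollary 8 shows that $v_0,\dots,v_N$ have disjoint supports, and that the union of these supports contains no pair $\{i,i'\}$. Put $\tau_i=\sqrt x$ on this union, $\tau_{i'}=1/\sqrt x$ on the partners, and $\tau_i=1$ elsewhere. Then
$$u=\sum_{k=j}^{N-1}x^{k/2}v_k\quad\text{satisfies}\quad u-\tau T_Lu=x^{j/2}v_j-x^{N/2}v_N.$$
Apply Lemma 6 and (3) as $n\to\infty$, and then let $L\to\infty$. This gives
$$\sum_{k=j}^{N-1}\sigma_kx^k\le C(\sigma_jx^j+\sigma_Nx^N),$$
with $C$ independent of $j$, $N$ and $x$.

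Let $N\to\infty$, and then $x\uparrow x_0$. The tails $t_j=\sum_{k\ge j}\sigma_kx_0^k$ are finite and satisfy $t_j\le C(t_j-t_{j+1})$. So they decay geometrically, which contradicts the definition of $x_0$. ∎

### 6.3 Necessity of (Z2)

**Localization.** Fix $i\ne j$. For $k\ne i,j$ put $\delta_k=\delta_k(i,j)\le2$ and $\zeta_k=(c_k-c_i)/(c_k-c_j)$. Call $\log|\zeta_k|$ the *height* of $k$. Since $r_i/2d_{ij}\le|\zeta_k|\le2d_{ij}/r_j$, the heights lie in an interval of length $l_{ij}+O(1)$. Direct computation gives
$$\frac{r_ar_b}{d_{ab}^2}=\delta_a\delta_b\frac{|\zeta_a\zeta_b|}{|\zeta_a-\zeta_b|^2},\qquad\delta_k(a,b)=\delta_k\frac{|\zeta_k|\,|\zeta_a-\zeta_b|}{|\zeta_k-\zeta_a|\,|\zeta_k-\zeta_b|}.\tag{12}$$

Within a unit interval of heights, (12) gives $e^{-l_{ab}}\gtrsim\delta_a\delta_b$. Testing (R2) on finite truncations of the vector $(\delta_k^s)$ then gives $\sum\delta_k^{2s}\lesssim1$ over such an interval.

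Call $k$ *large* if $\delta_k\ge\eta$. Each unit interval contains at most $C_\eta$ large indices. The indices that are not large contribute $O(\eta^{1-2s}(l_{ij}+1))$ to $N_{ij}$. Also $N_{ij}\lesssim l_{ij}+1$.

Suppose (Z2) fails. Then for some $\varepsilon>0$ there are pairs with $l_{ij}\to\infty$ and $N_{ij}\ge\varepsilon l_{ij}$. For a small fixed $\eta$, each such pair has at least $\varepsilon l_{ij}/4$ large indices.

Fix a large integer $t$, and divide the heights into windows of length $t$. Each window holds at most $C_\eta t$ large indices. So the number of windows holding at least $\varepsilon t/8$ of them tends to infinity with $l_{ij}$.

In such a window let $a$ and $b$ be the lowest and highest large indices, and let $S$ be the set of the other large indices. For large $t$ we have $|\zeta_b|\ge2|\zeta_a|$. Then (12) gives $\delta_k(a,b)\ge\eta/8$ for $k\in S$.

Thus for every large $t$ there is a sequence of configurations $(a,b,S)$, with $a\to\infty$, such that
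$$|S|\le C_\eta t,\qquad l_{ab}\le t+C,\qquad\sum_{k\in S}\delta_k(a,b)\ge\varepsilon_1t.\tag{13}$$
The constants $C$ and $\varepsilon_1>0$ do not depend on $t$.

**A test section.** Choose numbers $\beta_k$ with $|\beta_k|=1/\varepsilon_1$, and put
$$m(z)=\gamma\exp\sum_{k\in S}\frac{\beta_kr_k}{z-c_k},\qquad w_i=\gamma\exp\sum_{k\in S\setminus\{i\}}\frac{\beta_kr_k}{c_i-c_k}.$$
Choose $\gamma$ so that $w_a=1$. By (13), the phases of the $\beta_k$ can be chosen so that $|w_b|\ge e^t$.

Let $\mu=m/w_i$ on $\Gamma_i$, and let $\psi=\partial\mu$. On $\Gamma_i$, the minus part of $\log\mu$ is bounded by $1/\varepsilon_1$, and the plus part by $C\sum_ke^{-l_{ik}}/\varepsilon_1$. So $\mu^{\pm1}$ and $[\psi]$ are bounded *independently of $t$*.

Now fix $t$. The numbers $w_i^{\pm1}$ and $\tau_i=w_{i'}/w_i$ are bounded along the sequence of configurations. Put
$$u=\sum_{k=0}^{N-1}(\tau T_L)^ke_a,\qquad f=m\,(u+Ku)\in\mathcal H.$$
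Then
$$u-\tau Tu=e_a-(\tau T_L)^Ne_a+\tau(T_L-T)u.$$

We already know that (Z1) holds. By (8), we can choose $N$ so that the second term is as small as we wish, for each $L$ and all sufficiently distant $a$. We then choose $L\ge t+C$ so large that $(T_L-T)u$ is as small as we wish. Corollary 8 gives $(T_Lu)_{b'}=T_{b'a}e_a$ for distant $a$. With these choices,
$$\|w(u-\tau Tu)\|\le2,\qquad\|(Ku)_b\|=\|(Tu)_{b'}\|\gtrsim e^{-t/2}.$$
By (3) and (4),
$$\|J_\psi f\|\asymp\|J_1(w(u+Ku))\|=\|w(u-\tau Tu)\|\le2,$$
whereas $\|f\|\gtrsim|w_b|\,e^{-t/2}\ge e^{t/2}$. The implied constants are independent of $t$.

For fixed $t$, the vectors $f$ escape as $a\to\infty$. For large $t$ this contradicts Lemma 6. Theorem 2 is proved. ∎

## 7. Examples

**Example 1: disks that are not well separated.** Take $c_n=n$ for $n\ge1$, with $r_n\le1/3$ and $r_n\to0$, and use any gluing. Then $\sum_{j\ne n}e^{-l_{nj}}\lesssim r_n\to0$. By Theorem 1, Riemann–Roch holds for all bounded bundles, however slowly the radii decrease.

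For $r_n=\frac13(\log(n+2))^{-1/2}$ the matrix $(e^{-l_{ij}/2})$ is unbounded, as one sees by testing on the indicator of $[N,2N]$. So [Z97] does not apply.

**Example 2: Riemann–Roch with noncompact $K$.** Let $D_n^\pm$ have centres $4^n\pm1$ and radius $\rho_n\le1/4$, omitting $D_1^-$. Plumb $D_n^+$ to $D_{n+1}^-$. Then (R1) and (R2) hold. Also $N_{ij}\le2\sup_a\sum_{k\ne a}r_k/d_{ka}<\infty$, so (Z2) holds.

Steps between different pairs $D_n^\pm$ have length tending to infinity, and a step within the $n$-th pair has length $2\log(1/\rho_n)+O(1)$. By Theorem 2, Riemann–Roch holds for all bounded line bundles if and only if
$$\inf_k\ \limsup_{n\to\infty}(\rho_{n+1}\cdots\rho_{n+k})^{1/k}=0.$$
By Theorem 1, it holds for all bounded bundles of rank two, and $K$ is compact, if and only if $\rho_n\to0$.

For instance, take $\rho_{100n}\to0$ and all other $\rho_n=1/4$. Then Riemann–Roch holds for all bounded line bundles, although $K$ is not compact, and it fails in rank two.

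**Example 3: Theorem 2 fails at $s=1/2$.** Let $\Omega_N$ be the $N\times N$ grid of mesh $1/N$ in the unit square. Let $X$ be the matrix with entries $1/(z-w)$ for $z\ne w\in\Omega_N$, and zero diagonal. Schur's test and the identity $\sum_{z\ne w}z/(z-w)=\binom{N^2}2$ give $\|X\|\asymp N^2$.

For each large $N$ put $\rho=1/\|X\|$. Take disks of radius $\rho$ centred at $c_z=4^N+z$ and $c_z'=-4^N+\bar z$, for $z\in\Omega_N$. Glue them by $\varphi(\xi)=c_z'-\rho^2/(\xi-c_z)$, with $\sqrt{\varphi'}=\rho/(\xi-c_z)$.

Schur's test gives (R2) with $s=1/2$, and (R1) is clear. Moreover $l_{ij}\to\infty$ as $i\ne j$ leave finite sets, and $N_{ij}$ is bounded. So (Z1) and (Z2) hold.

Choose a unit vector $x$ with $\rho^2X^*Xx=x$, and put $y=-\rho Xx$. Since $\bar X=-X^*$, we have $\rho\bar Xy=x$. Let
$$f_N(\xi)=\sqrt\rho\,\sum_{z\in\Omega_N}\Big(\frac{x_z}{\xi-c_z}+\frac{y_z}{\xi-c_z'}\Big).$$
Discard the contributions between different grids, and replace each plus part by its value at the centre of its disk. This changes $f_N$ by $O(1/N)$ in norm, and the two relations between $x$ and $y$ say that the result lies in $V_1$.

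Thus $f_N$ escapes, $\|f_N\|\asymp1$, and $J_1f_N\to0$. Riemann–Roch fails even for the trivial bundle.
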